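# Compact Encodings of Plane Graphs via Depth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a plane graph with $n$ nodes and $m$ edges, possibly disconnected and with multiple edges, but without self-loops. Chuang, Garg, He, Kao, and Lu showed that it has a linear-time encoding of $2m+(5+\frac1k)n+o(m+n)$ bits, for any constant $k>0$, that answers adjacency and degree queries in $O(1)$ time. They obtained shorter codes for simple graphs and for adjacency queries alone.

We give a short proof of all these bounds from one encoding. It is the parenthesis string of a depth-first search, in which two pairs of symbols never occur, together with a few sparse strings for the nodes of large degree. It retains the embedding, supports both queries, and has at most $2m+4.6n+o(m+n)$ bits, or $\frac43m+4.94n+o(n)$ bits if the graph is simple. The same encoding takes $1.97m+2n+o(m+n)$ bits for triconnected graphs and $6.8n+o(n)$ bits for simple triangulations.

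## 1 Introduction

This paper concerns short binary codes for a plane graph $G$ that can be queried without being decoded. Throughout, $G$ has $n$ nodes, $m$ edges, and no self-loop, and logarithms are binary.

Turán [16] encoded a connected $G$ in $4m$ bits by walking around a spanning tree. Keeler and Westbrook [12] shortened the code by choosing the tree with a depth-first search that follows the embedding. Neither code supports queries. Jacobson [10] and Munro and Raman [14] obtained query support from book embeddings, the latter with $2m+8n+o(m+n)$ bits.

The main theorem of Chuang, Garg, He, Kao, and Lu [4, Theorem 3.12] improves this count to the four bounds in the first two rows of Figure 1. Its proof triangulates $G$, selects one of three canonical spanning trees from a Schnyder realizer, and then accounts for the artificial edges in that tree.

Three later approaches are relevant.

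- Chiang, Lin, and Lu [2] used orderly spanning trees to reach $2m+3n+o(m+n)$ bits, and $2m+2n+o(n)$ bits for simple graphs. Their trees need an intricate construction, which may change the embedding.
- Blelloch and Farzan [1] attained asymptotically optimal space with a two-level separator decomposition.
- Closest to this paper, Ferres et al. [7] made Turán's string navigable. Fuentes-Sepúlveda, Navarro, and Seco [8] then supported $O(1)$-time adjacency and degree queries in $(4+\epsilon)m$ bits. They also lowered $4m$ to $3.58m$ for graphs with no self-loop and no node of degree one. These counts do not imply the theorem of [4], which allows only $9n$ or about $10n$ bits for a simple graph with $m\approx3n$.

We prove the theorem of [4] with no special spanning tree, added edge, or separator. Planarity enters twice: nontree edges do not cross, and a simple planar graph has a node of degree at most five. The only nonelementary result we quote is the standard index for binary strings (Fact 1), which [4] also uses. Our aim is a simpler proof; the codes of [1, 2] can be shorter than ours.

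| $G$ | [4], adjacency and degree | [4], adjacency | here, adjacency and degree |
|---|---|---|---|
| general | $2m+(5+\frac1k)n$ | $2m+\frac{14}3n$ | $2m+4.6n$ |
| simple | $\frac53m+(5+\frac1k)n$ | $\frac43m+5n$ | $\frac43m+4.94n$ |
| triconnected | $2m+3n$ | $2m+3n$ | $1.97m+2n$ |
| simple and triconnected | $2m+2n$ | $2m+2n$ | $1.97m+2n$ |
| triangulated | $2m+2n$ | $2m+2n$ | $1.97m+2n$ |
| simple and triangulated | $2m+n\approx7n$ | $2m+n\approx7n$ | $6.8n$ |

*Figure 1: Bit counts without lower-order terms. Here $k$ is any positive constant.*

The proof rests on two observations. First, in Turán's string for a depth-first search, a close bracket never follows an open parenthesis or an open bracket. This alone brings the bit count below all four bounds, with room to spare. Second, one pointer from each node to one of its own edges can be stored as a balanced string of parentheses. The spare room pays for five such pointers at each node of large degree.

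Most ingredients are borrowed. The string and the search come from [16, 12], as does the idea of saving bits through patterns that cannot occur; see also [8]. The navigation and the separate treatment of large degrees come from [7]. Testing adjacency through a bounded number of outgoing edges goes back to [11, 3] and is used in [8], where it is implemented by a reduced graph. Our contribution is the bit count for this combination and the pointer strings that replace the reduced graph.

Section 2 collects the tools for strings. Section 3 proves the main theorem. Section 4 derives the remaining rows of Figure 1 and is not needed for Section 3.

*Remark.* We do not treat two further results of [4]: its independent $2.38m$-bit code without query support, and its refinement of the simple triconnected bound by the number of leaves of a canonical spanning tree.

## 2 Encoding Tools

### 2.1 Basics

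Graphs are unlabeled, so the encoder numbers the nodes. Degrees count multiple edges. As in [4, §3.4], no component of $G$ lies in an interior face of another. The embedding is thus given by the cyclic order of the edges at each node and the exterior face of each component. If multiple edges are specified as multiplicities, we draw the copies side by side.

We use the word RAM with words of $\Theta(\log(m+n))$ bits. Following [4], an encoding of $G$ is *convenient* if

- encoding and decoding take $O(m+n)$ time;
- adjacency and degree queries take $O(1)$ time;
- the neighbors of a node of degree $d$ can be listed in $O(d)$ time.

Each of our encodings has $O(1)$ parts, whose positions are kept in a header of $O(\log(m+n))$ bits.

### 2.2 Compressed Strings

All alphabets have at most four symbols. A *weighting* $w$ assigns a positive constant to each symbol. The weight of a string is the product of the weights of its symbols. The weight of a set of strings is the sum of the weights of its members. For concatenation and repetition of sets,
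$$w(AB)\le w(A)\,w(B),\qquad w(A^*)\le\frac1{1-w(A)}\quad\text{if } w(A)<1 .$$

The next lemma uses the storage scheme of Ferragina and Venturini [6], which simplifies one of Sadakane and Grossi [15].

**Lemma 2.1.** *A string $S$ of length $N$ has a code $\langle S\rangle$, computable in $O(N)$ time, with the following properties.*

1. *Any $O(\log N)$ consecutive symbols of $S$ can be read from $\langle S\rangle$ in $O(1)$ time.*
2. *Fix a weighting $w$ and a set $L$ with $w(L)<\infty$. If every substring of $S$ is in $L$, then $\langle S\rangle$ has at most $\log\frac1{w(S)}+o(N)$ bits.*

*Proof.* Cut $S$ into blocks of length $\ell=\lceil\frac14\log N\rceil$, and store the remainder verbatim. There are at most $4^\ell=O(\sqrt N)$ distinct blocks. Number them $1,2,\ldots$ by nonincreasing frequency, and keep them in a table. Replace each block of $S$ by its number in binary, a codeword of $O(\ell)$ bits.

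Statement 1. Record the starting position of every $\ell$-th codeword, using $O(\log N)$ bits each. Record that of every codeword relative to the last such sample, using $O(\log\ell)$ bits each. These records and the table take $o(N)$ bits and yield any block in $O(1)$ time.

Statement 2. Numbering by frequency minimizes the total length of the codewords. It therefore suffices to bound this length when the blocks are numbered by nonincreasing weight. Then the block $B$ with number $r$ satisfies $r\cdot w(B)\le w(L)$, so its codeword has at most $\log\frac1{w(B)}+O(1)$ bits. The sum over all blocks of $S$ is at most $\log\frac1{w(S)}+O(N/\ell+\ell)$. ∎

### 2.3 Queries on Strings

Let $\mathrm{rank}(S,x,a)$ be the number of symbols $a$ in $S[1..x]$, and let $\mathrm{select}(S,r,a)$ be the position of the $r$-th $a$. For a type of parentheses that is balanced in $S$, let $\mathrm{match}(S,x)$ be the position of the partner of $S[x]$. If $S[x]$ is not a close parenthesis of this type, let $\mathrm{enclose}(S,x)$ be the opening position of the innermost pair of this type that strictly encloses $x$, if there is one.

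**Fact 1** (see [5, 13, 14, 9]). *For a binary string $B$ of length $N$, an index of $o(N)$ bits can be built in $O(N)$ time such that $B$ and the index answer rank and select in $O(1)$ time. If $B$ is a balanced string of parentheses, the same holds for match and enclose.*

**Lemma 2.2.** *For a string $S$ of length $N$, an index of $o(N)$ bits can be built in $O(N)$ time such that $\langle S\rangle$ and the index answer all four queries on $S$ in $O(1)$ time.*

*Proof.* For rank and select, apply Fact 1 to the indicator string of each symbol. For a balanced type of parentheses, we use the doubling device of [4]. Obtain $B$ from $S$ by writing `((` for each open parenthesis of this type, `))` for each close one, and `()` for every other symbol. Then $B$ is balanced, and
$$\mathrm{match}(S,x)=\lceil \mathrm{match}(B,2x)/2\rceil,\qquad \mathrm{enclose}(S,x)=\lceil \mathrm{enclose}(B,2x-1)/2\rceil .$$
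We store only the indexes of these binary strings. A query reads $O(1)$ of their words, and each word can be computed by table look-up from $O(\log N)$ consecutive symbols of $S$. ∎

## 3 The Scheme with Query Support

Isolated nodes receive the largest numbers, and only their count is stored. We may therefore assume that $G$ has none. Let $c$ be the number of components of $G$.

### 3.1 The Depth-First String

In each component, choose a root and a corner of the exterior face at that root. Run the following search from each root in turn, and let $W$ be the string it writes.

> **visit**$(v)$. Mark $v$ and write `(`. Scan the edges at $v$ counterclockwise. At a root, start from the chosen corner. At any other node, start after the edge by which $v$ was reached, and omit that edge. For each scanned edge $e=(v,u)$:
>
> - if $u$ is unmarked, make $e$ a tree edge and call visit$(u)$;
> - otherwise, write `[` if this is the first scan of $e$, and `]` if it is the second.
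>
> Finally, write `)`.

For example, the string for $K_4$ is `((([([[))])]])`.

The tree edges form a spanning forest. Each of the $b=m-n+c$ nontree edges is scanned once at each end. Thus $W$ has $n$ pairs of parentheses and $b$ pairs of brackets, and its length is
$$N=2n+2b=2m+2c.$$
Let $v_1,\ldots,v_n$ be the nodes in the order of marking. Let $p_i$ and $q_i$ be the positions of the two parentheses of $v_i$. The intervals $[p_i,q_i]$ are nested according to the forest.

**Lemma 3.1.**

1. *The brackets of $W$ are balanced, and the two brackets of each nontree edge match.*
2. *Neither* `(]` *nor* `[]` *occurs in $W$.*

*Proof.* Statement 1. Thicken a tree of the forest to a disk. The nontree edges of its component leave the disk in the cyclic order in which their brackets are written. Outside the disk they are disjoint arcs, so no two have alternating ends.

Statement 2. In `[]`, the brackets match and are written at the same node, so their edge is a self-loop. In `(]`, the first edge scanned at a newly marked node $v$ has already been scanned from its other end. But $v$ was unmarked at that time, so the edge became a tree edge and has no brackets. ∎

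### 3.2 Supporting the Queries

**Lemma 3.2.** *For every constant $\epsilon>0$, $G$ has a convenient encoding of at most $|\langle W\rangle|+\epsilon N+o(N)$ bits.*

*Proof.* We store $W$, and seven more strings defined below, by Lemmas 2.1 and 2.2. In $W$, enclose always refers to the round parentheses. We have $p_i=\mathrm{select}(W,i,\texttt{(})$ and $q_i=\mathrm{match}(W,p_i)$. Let
$$\mathrm{node}(x)=\mathrm{rank}(W,\mathrm{enclose}(W,x),\texttt{(}).$$
Then $\mathrm{node}(p_i)$ is the number of the parent of $v_i$, if it has one. For a bracket at position $x$, $\mathrm{node}(x)$ is the number of the node at which it was written. By Lemma 3.1(1), its edge leads to the node numbered $\mathrm{node}(\mathrm{match}(W,x))$.

*Case 1: neighbor queries.* Report the parent of $v_i$, if any, and set $x=p_i+1$. While $x<q_i$, do the following.

- If $W[x]$ is a bracket, report the other end of its edge and increase $x$ by one.
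- Otherwise $x=p_j$ for a child $v_j$. Report $v_j$ and set $x=q_j+1$.

This lists the edges at $v_i$ counterclockwise in $O(1)$ time each. Doing so for all nodes, with match pairing the two ends of each nontree edge, recovers $G$ and its embedding in linear time. The exterior corner at a root precedes its first edge.

*Case 2: degree queries.* Fix a constant $k>3$. Call a node *heavy* if its degree exceeds $k$, and *light* otherwise. There are at most $2m/k\le N/k$ heavy nodes. Let $Y[i]=1$ if $v_i$ is heavy, and $Y[i]=0$ otherwise. To form $D$, write $1\,0^{d-1}$ for each heavy node in order, where $d$ is its degree, and append a final $1$.

The degree of a light node is found in $O(k)=O(1)$ time by Case 1. The degree of a heavy node $v_i$ is
$$\mathrm{select}(D,r+1,1)-\mathrm{select}(D,r,1),\qquad\text{where } r=\mathrm{rank}(Y,i,1).$$

*Case 3: adjacency queries.* If either node is light, list its neighbors. Two nodes are joined by a tree edge exactly when one is the parent of the other. It remains to detect a nontree edge between heavy nodes.

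Let $H$ be the simple graph on the heavy nodes in which two nodes are adjacent if a nontree edge joins them. Since $H$ is planar, we can delete its nodes one at a time, in linear total time, so that each has at most five neighbors left when deleted. On deleting a node, *assign* to it one nontree edge to each remaining neighbor. Two nodes are adjacent in $H$ exactly when an edge assigned to one of them leads to the other. So it suffices to find the assigned edges of a node in $O(1)$ time.

For $t=1,\ldots,5$, let $M_t$ initially be $N$ zeros. If $v_i$ has a $t$-th assigned edge, let $x_i$ be the position of the bracket written for that edge at $v_i$. Put `(` at position $p_i$ of $M_t$, and `)` at position $x_i$.

Any two intervals $[p_i,x_i]$ and $[p_j,x_j]$ with $i<j$ are nested or disjoint. Indeed, if $v_j$ is not a descendant of $v_i$, then $x_i<q_i<p_j$. If it is a descendant, then $x_i$, being written at $v_i$, lies outside the interval $[p_j,q_j]$, which contains $[p_j,x_j]$.

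Hence $M_t$ is balanced. The node $v_i$ has a $t$-th assigned edge exactly when $M_t[p_i]\ne0$, and then $x_i=\mathrm{match}(M_t,p_i)$.

*Bit count.* Pad $Y$ and $D$ with zeros to length $N$. Each of $Y,D,M_1,\ldots,M_5$ has at most $2N/k+1$ nonzero symbols, of at most two kinds. Give weight $1/k$ to each kind and weight $1-3/k$ to zero. These weights sum to less than one, so the set of all strings has finite weight. By Lemma 2.1, each of the seven strings takes at most
$$\Bigl(\frac{2\log k}{k}+\log\frac{k}{k-3}\Bigr)N+o(N)$$
bits. For large $k$, the coefficient of $N$ is below $\epsilon/7$. All the strings are built in linear time. ∎

From now on we fix $\epsilon=0.001$, so that $\epsilon N=0.002(n+b)$. The encoding is now determined, and it remains to bound $|\langle W\rangle|$.

### 3.3 General Plane Graphs

The next theorem contains all four bounds of [4, Theorem 3.12].

**Theorem 3.3.** *Let $G$ be a plane graph with $n$ nodes, $m$ edges, and no self-loop. Let $c$ be the number of its components that contain an edge.*

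1. *$G$ has a convenient encoding of at most $1.6(m+c)+4n+o(m+n)$ bits.*
2. *This bit count is at most $2m+4.6n+o(m+n)$. If $G$ is simple, it is at most $\frac43m+4.94n+o(n)$.*

*Proof.* The bounds increase with $n$, so we may again disregard isolated nodes.

Statement 1. Let $R=\texttt{)}\,\texttt{]}^*$ be the set of strings formed by one close parenthesis and any number of close brackets. Let $A=R\cup\{\texttt{(},\ \texttt{[}\}$. By Lemma 3.1(2), every substring of $W$ is in $L=\texttt{]}^*A^*$. Choose
$$w(\texttt{(})=\tfrac14,\qquad w(\texttt{)})=0.083,\qquad w(\texttt{[})=\tfrac12,\qquad w(\texttt{]})=\tfrac23 .$$
Then $w(A)=3\cdot0.083+\frac14+\frac12<1$, so $w(L)$ is finite. Moreover,
$$\log\frac1{w(W)}=n\log\frac4{0.083}+b\log3\le5.591\,n+1.585\,b .$$
By Lemmas 2.1 and 3.2, the encoding has at most $5.6n+1.6b+o(N)$ bits. Now substitute $b=m-n+c$.

Statement 2. Since $c\le m$ and $c\le n/2$, we have $1.6c\le0.4m+0.6n$, which gives the first bound. A simple planar graph on $s\ge2$ nodes has at most $3s-5$ edges. So if $G$ is simple, then $m\le3n-5c$, and
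$$1.6(m+c)+4n\le\tfrac43m+\tfrac4{15}(3n-5c)+1.6c+4n=\tfrac43m+4.8n+\tfrac4{15}c\le\tfrac43m+4.94n .\qquad∎$$

*Remark.* Self-loops can be added as in [4], by storing their number at each node in unary. Apart from a lower-order index, this costs $n$ bits plus one bit per self-loop.

## 4 Shorter Counts for Special Families

The encoding stays the same in this section. More substrings are excluded from $W$, which permits better weights. Let $R$ be as above, and let $\lambda$ denote the empty string.

### 4.1 Triconnected Plane Graphs

Triconnected graphs and triangulations with at least four nodes have minimum degree at least three. This is the only property we need.

**Theorem 4.1.** *A connected plane graph with no self-loop and minimum degree at least three has a convenient encoding of at most $1.97m+2n+o(m+n)$ bits.*

*Proof.* Neither `()` nor `([)` occurs in $W$, since either would describe a node of degree at most two. With Lemma 3.1(2), it follows that every `(` is followed by `(`, `[(`, or `[[`. Let
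$$U=\texttt{(}\ \{\texttt{(},\ \texttt{[(}\}^*,\qquad A=R\ \cup\ \{\texttt{[}\}\ \cup\ U\,\texttt{[[}\,.$$
Parsing from left to right shows that every substring of $W$ is in $L=\texttt{]}^*A^*\{\lambda\}\cup\texttt{]}^*A^*U\{\lambda,\ \texttt{[}\}$. Choose
$$w(\texttt{(})=w(\texttt{[})=0.4,\qquad w(\texttt{)})=0.16,\qquad w(\texttt{]})=0.64 .$$
Then $w(U)\le0.4/0.44$, and
$$w(A)\le\frac{0.16}{0.36}+0.4+\frac{0.4}{0.44}\cdot0.16<1,$$
so $w(L)$ is finite. Moreover,
$$\log\frac1{w(W)}=n\log\frac1{0.064}+b\log\frac1{0.256}\le3.966\,n+1.966\,b .$$
By Lemmas 2.1 and 3.2, the encoding has at most $3.97n+1.97b+o(N)$ bits, where $b=m-n+1$. ∎

### 4.2 Plane Triangulations

Let $G$ be a simple plane triangulation with $n\ge4$.

**Lemma 4.2.** *$W$ begins with* `((([`. *Every later* `(` *is immediately preceded and followed by* `[`.

*Proof.* Since $G$ is simple, the first edge scanned at $v_1$ leads to $v_2$, and the first edge scanned at $v_2$ leads to $v_3$. So $W$ begins with `(((`.

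Let $v\ne v_1,v_2$ have parent $u$, and let $(u,z)$ be the edge just before $(u,v)$ counterclockwise at $u$. Either $z$ is the parent of $u$, or $(u,z)$ is scanned at $u$ just before $(u,v)$. In both cases $z$ is marked before $v$. The face between these two edges is a triangle, so $(v,z)$ is the first edge scanned at $v$. Hence the `(` of $v$ is followed by a bracket, which is `[` by Lemma 3.1(2).

Now let also $v\ne v_3$, and consider the symbol before the `(` of $v$. It is not `(`, since by the above `((` occurs only within the first three positions.

If it is `)`, then $z$ is a child of $u$. If it is `]`, then $z$ scanned $(u,z)$ at a time when $u$ was marked and unfinished, so $z$ is a descendant of $u$. In either case visit$(z)$ has ended while its neighbor $v$ is unmarked, which is impossible. So the symbol is `[`. ∎

**Theorem 4.3.** *A simple plane triangulation has a convenient encoding of at most $6.8n+o(n)$ bits.*

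*Proof.* Let $U=\{\texttt{[(}\}^*$ and $A=R\cup U\,\texttt{[}$. By Lemmas 3.1(2) and 4.2, every substring of $W$ is in
$$L=\{\lambda,\ \texttt{(},\ \texttt{((},\ \texttt{(((}\}\ \texttt{]}^*A^*U .$$
Choose
$$w(\texttt{(})=2,\qquad w(\texttt{)})=0.165,\qquad w(\texttt{[})=\tfrac14,\qquad w(\texttt{]})=\tfrac23 .$$
Then $w(U)=2$ and $w(A)=0.495+0.5<1$, so $w(L)$ is finite. Since $b=2n-5$,
$$\log\frac1{w(W)}=n\log\frac1{0.33}+b\log6\le6.77\,n .$$
The theorem follows from Lemmas 2.1 and 3.2. ∎
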